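# Optimal nonequilibrium memory erasure with a trap of finite stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A memory prepared out of equilibrium can be reset with negative heat, and the generalized Landauer bound puts no limit on this cooling. The protocol used to demonstrate the effect, however, needs a trap as stiff as the one that prepared the state. We prove stronger bounds for reset traps of finite curvature, valid for anharmonic potentials and any duration. For a symmetric memory with well-separated wells, we find the exact least heat and work over all protocols and damping rates. A quarter of the preparation stiffness is necessary and sufficient to approach the generalized Landauer bound. Negative heat and negative work are possible without stiffening the memory at all, whereas neither is possible in that case for an overdamped particle.

---

Resetting a bit has a thermodynamic price. For a symmetric memory in equilibrium at temperature $T$, both the work and the released heat are at least $kT\ln2$, with $k$ the Boltzmann constant [1]. Experiments with colloids and micromechanical oscillators have approached this value [2]. The additional cost of finite speed is known for overdamped memories under full control [3], and has recently been studied for restricted control and for inertial memories [4].

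The price changes when the bit is stored out of equilibrium [5,6]. The mean heat and work of the reset then obey

$$
\langle Q\rangle\ge Q_L=-kT\Delta S,\qquad \langle W\rangle\ge W_L=Q_L+\Delta U, \tag{1}
$$

where $\Delta S$ and $\Delta U$ are the changes of Shannon entropy and internal energy [6]. Ciampini *et al.* [7] tested these bounds with a levitated nanoparticle and observed negative heat. Their reset begins by raising the laser power, up to fivefold, so that the trap matches the narrow initial state. Equation (1) does not tell us what can be achieved when this stiffness is unavailable.

Limited control is known to strengthen the second law. Wilming, Gallego and Eisert [8] obtained a relative-entropy penalty for protocols that alternate isolated evolution with complete thermalization. Kolchinsky and Wolpert [9] treated constraints of symmetry, modularity and coarse-graining. Bounded stiffness has been studied for transitions in harmonic traps [10]. Closest to our setting, Odajima *et al.* [11] proved a duration-independent floor on the kinetic temperature in a harmonic trap of bounded stiffness, and announced an extension to bounded curvature. These works do not give the cost of erasure for a continuously damped particle in a nonlinear potential of limited stiffness.

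We here determine that cost. We first show that finite curvature forces an entropy production that no slowing of the protocol removes. We then construct a reset that meets our bound. It merges the two wells before the bath has time to act, and approaches Eq. (1) with a quarter of the stiffness needed by the matching protocol of Refs. [6,7]. All results are analytical, and the proofs are given in the Supplementary Information.

We describe the memory by a particle of mass $m$ and damping rate $\Gamma$,

$$
m\ddot x=-m\Gamma\dot x-V'(x,t)+\sqrt{2m\Gamma kT}\,\xi(t),\qquad V''(x,t)\le K, \tag{2}
$$

where $\xi$ is unit white noise. Apart from the curvature limit $K$, the shape and time dependence of the potential are free. The limit applies to the reset only, since the state may have been prepared elsewhere. We write $\gamma=\Gamma\sqrt{m/K}$, so that $\gamma=2$ is critical damping of the stiffest harmonic trap. The excess over Eq. (1) is the entropy production

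$$
\Sigma=\frac{\langle Q\rangle-Q_L}{kT}=\frac{\langle W\rangle-W_L}{kT}.
$$

Our general bounds compare the initial state with the equilibrium state of the trap $Kx^2/2$. Let $\ln y$ be the phase-space entropy of the former minus that of the latter, and let $\frac12\ln X$ be the same difference for the position entropies. Define

$$
g(y)=y-1-\ln y\quad (y\le1),\qquad g(y)=0\quad(y\ge1).
$$

Every protocol, of any duration, satisfies

$$
\Sigma\ge g(y)-(1-y)\,\eta(\gamma)\qquad(y<1,\ \gamma<2), \tag{3}
$$

$$
\Sigma\ge\tfrac12\,g(X/\bar\nu)\qquad(\text{all }\gamma). \tag{4}
$$

Here $\eta(\gamma)=O(\gamma\ln(1/\gamma))$ is given in Methods. The factor $\bar\nu$ equals $1-\exp(-\pi\gamma/\sqrt{1-\gamma^2/4})$ for $\gamma<2$, and $1$ for $\gamma\ge2$.

Both bounds are sharp. A thermal state of temperature $yT$ that relaxes in the stiffest trap produces exactly $g(y)$, which is Eq. (3) as $\gamma\to0$. A narrow Gaussian with thermal velocities that relaxes in the same trap saturates Eq. (4) for $\gamma\ge2$.

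We now turn to the memory of Refs. [6,7]. It has harmonic wells of stiffness $\kappa\le K$ at $x=\pm L$. A fair bit is stored with thermal velocities and with Gaussian position variance $kT/[(1+\epsilon)\kappa]$ in each well, where $\epsilon\ge0$ is the nonequilibrium parameter. The reset ends in the thermal state of the left well. For well-separated wells,

$$
Q_L=kT\left[\ln2-\tfrac12\ln(1+\epsilon)\right],\qquad \Delta U=\frac{kT}{2}\,\frac{\epsilon}{1+\epsilon}.
$$

Let $\Sigma_{\min}(L,\gamma)$ be the infimum of $\Sigma$ over all protocols and durations. Let $r^2=K/[(1+\epsilon)\kappa]$ be the ratio of available stiffness to preparation stiffness. Our main result is

$$
\boxed{\ \lim_{L\to\infty}\ \inf_{\gamma>0}\ \Sigma_{\min}(L,\gamma)=g(2r)\ } \tag{5}
$$

together with its overdamped counterpart,

$$
\lim_{L\to\infty}\Sigma_{\min}(L,\gamma)=\tfrac12\,g(r^2)\qquad\text{for every }\gamma\ge2. \tag{6}
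$$

Both values are unchanged under the two-sided restriction $|V''|\le K$. The bounds (1) can therefore be approached if and only if $K\ge(1+\epsilon)\kappa/4$. An overdamped particle needs $K\ge(1+\epsilon)\kappa$.

The optimal reset has four stages, which we describe for $r\le1/2$.

1. Two holds, each of a quarter period, turn the squeezed state in each well into a thermal state of temperature $rT$.
2. The wells are merged slowly compared with an oscillation but quickly compared with the damping time. The temperature doubles to $2rT$.
3. The particle warms to $T$ and draws the heat $(1-2r)kT$ from the bath.
4. The trap is brought isothermally to the stiffness and position of the left well.

The first stage reverses a known method of squeezing by frequency jumps [12]. The temperature doubling was identified by Dago, Ciliberto and Bellon [13], for whom it raises the cost of equilibrium erasure to $kT$. Here it is useful, because it brings a cold state closer to the bath temperature before any heat flows.

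As a reference, consider first an equilibrium memory, $\epsilon=0$. Then $r\ge1$, both penalties vanish, and we recover $kT\ln2$.

Consider next a nonequilibrium memory whose reset trap is never stiffer than its own wells, $K=\kappa$. By Eq. (6), the least overdamped work is $kT\ln2$ for every $\epsilon$. The preparation then saves no work, and the heat remains positive. By Eq. (5), an inertial particle approaches $Q_L$ and $W_L$ for all $\epsilon\le3$, and beyond that

$$
\langle Q\rangle_{\min}=kT\left(\frac{2}{\sqrt{1+\epsilon}}-1\right). \tag{7}
$$

This heat is negative for $\epsilon>3$, the same threshold as with unlimited stiffness. The work is negative for $\epsilon>6+4\sqrt3$. At $\epsilon=4$, about 95% of the ideal cooling is obtained with no increase of stiffness (Table I).

| $\epsilon$ | Eq. (1): heat, work | Optimum: heat, work | Overdamped optimum: heat, work |
|---|---|---|---|
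| 0 | 0.693, 0.693 | 0.693, 0.693 | 0.693, 0.693 |
| 3 | 0, 0.375 | 0, 0.375 | 0.318, 0.693 |
| 4 | −0.112, 0.288 | −0.106, 0.294 | 0.293, 0.693 |
| 15 | −0.693, −0.224 | −0.500, −0.031 | 0.224, 0.693 |
| $\infty$ | $-\infty$, $-\infty$ | −1, −0.5 | 0.193, 0.693 |

**Table I. Energetics of reset without added stiffness.** Values of Eqs. (1), (5) and (6) in units of $kT$, for $K=\kappa$. They refer to a symmetric, error-free memory and are not directly comparable with the data of Ref. [7], which include asymmetry and reset errors.

The saturation of the cooling does not depend on the Gaussian shape. For any initial position distribution with independent thermal velocities, and any damping, a reset into a well of stiffness $\kappa$ obeys

$$
\langle Q\rangle\ge-kT\left[\tfrac12\ln(K/\kappa)+1.37\right]. \tag{8}
$$

In conclusion, the stiffness of the reset trap limits how much of a nonequilibrium preparation can be recovered, and inertia relaxes the stiffness requirement by exactly a factor of four. The optimum (5) is a limit in which the damping is lowered as the wells are moved apart. At a fixed damping below the critical value we have lower bounds, but not the exact optimum. The nonlinear part of our protocol needs only a harmonic trap and one barrier, each of adjustable strength. Levitated particles, whose damping is set by the gas pressure, are therefore a natural system in which to test it.

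**Methods**

Admissible potentials are smooth in $x$ and piecewise continuous in $t$. On finite time intervals, $V'(0,t)$ and each spatial derivative of order two or higher are bounded. Only the bound $V''\le K$ enters our estimates. Initial densities are smooth, with finite second moments and finite Fisher information. There is no feedback.

After a finite time $\tau$, the potential is held at an admissible confining form whose Gibbs state $\pi$ is the target. The heat includes the final relaxation, that is, the mean energy at time $\tau$ minus that of $\pi$. If the process is instead stopped at $\tau$, the lower bounds on $\Sigma$ decrease by the relative entropy $D(\rho_\tau\|\pi)$. For the memory, the final potential is $\kappa(x+L)^2/2$. Restoring the empty well by a sudden switch exchanges no heat, and its work vanishes as $L\to\infty$.

For $\gamma<2$, set $\Omega=\sqrt{1-\gamma^2/4}$. The correction in Eq. (3) is

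$$
\eta=\tfrac32\zeta-\tfrac12(1-e^{-\zeta})\ln(1-e^{-\zeta}),\qquad \zeta=\gamma s,\qquad s=\frac{\pi/2+\arcsin(\gamma/2)}{\Omega}.
$$

---

# Supplementary Information

## I. Entropy balance and particle response

We use units $m=kT=K=1$. With $B$ a Wiener process, the dynamics is

$$
dx=v\,dt,\qquad dv=-[\gamma v+V'(x,t)]\,dt+\sqrt{2\gamma}\,dB,\qquad V''\le1.
$$

Let $\rho_t$ be the phase-space density, $S_t$ its entropy and $J_t=\langle(\partial_v\ln\rho_t)^2\rangle$. Let $X_t=e^{2S(x_t)}/2\pi e$, where $S(x_t)$ is the position entropy. Thus $y=e^{S_0}/2\pi e$ and $X=X_0$.

### A. Entropy production

The Kramers equation gives the standard rates $\dot Q_t=\gamma(\langle v^2\rangle-1)$ for the mean heat and $\dot S_t=\gamma(J_t-1)$ [14]. Put $\Sigma_t=Q_t+S_t-S_0$. The Cramér–Rao inequality $\langle v^2\rangle J_t\ge1$ yields

$$
\dot\Sigma_t\ge\gamma\,(J_t-1)^2/J_t. \tag{S1}
$$

For $t\ge\tau$ we have $\Sigma-\Sigma_t=D(\rho_t\|\pi)\ge0$. Hence $\Sigma\ge\Sigma_t$ at all times.

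We also use the identity $\Sigma_t=D(P\|\tilde P)$ [14]. Here $P$ is the law of the time-reversed paths $(x_{t-t'},-v_{t-t'})$, $0\le t'\le t$. The law $\tilde P$ is that of the Langevin process started from $\rho_t(x,-v)$ and driven by the reversed protocol, which is again admissible.

### B. Comparison with the stiffest trap

Let $a$ solve $\ddot a+\gamma\dot a+a=0$ with $a(0)=0$ and $\dot a(0)=1$. It is positive on $(0,t_c)$, where $t_c=\pi/\Omega$ for $\gamma<2$ and $t_c=\infty$ otherwise. Put $b=\dot a+\gamma a$, so that $\dot b=-a$. Differentiation shows that

$$
\nu_t:=2\gamma\int_0^ta^2\,dt'=1-a(t)^2-b(t)^2.
$$

In particular $\nu_{t_c}=\bar\nu$. For $\gamma<2$, the time $s<t_c$ defined in Methods is the first zero of $b$, and

$$
a(s)^2=e^{-\zeta},\qquad \nu_s=1-e^{-\zeta}.
$$

Integrating $\frac{d}{dt}(ab)=b^2-a^2-\gamma ab$, with $\int_0^\infty a^2=1/(2\gamma)$ and $\int_0^\infty ab=1/2$, gives $\int_0^\infty(a^2+b^2)=\gamma/2+1/\gamma$. Since $a^2+b^2$ decreases,

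$$
1-\nu_t\le(\gamma/2+1/\gamma)/t. \tag{S2}
$$

Along any trajectory, the response $G(t,t')=\partial x_t/\partial v_{t'}$ solves $\ddot G+\gamma\dot G+V''G=0$. Therefore

$$
G(t,t')=a(t-t')+\int_{t'}^t a(t-t'')\,[1-V''(x_{t''},t'')]\,G(t'',t')\,dt''.
$$

For $t-t'<t_c$, the integral is nonnegative up to the first zero of $G$, so no such zero occurs. This is Sturm's comparison argument, and it gives

$$
G(t,t')\ge a(t-t'),\qquad 0\le t-t'\le t_c. \tag{S3}
$$

We draw two consequences.

*Velocity spread becomes position spread.* Let $\gamma<2$ and $t\ge s$. Fix $x_{t-s}$ and the noise after time $t-s$. By (S3), $x_t$ is an increasing function of $v_{t-s}$ with slope at least $a(s)$. Conditioning cannot increase entropy, so a change of variables gives

$$
S(x_t)\ge S(v_{t-s}|x_{t-s})-\zeta/2. \tag{S4}
$$

*Noise sets a minimal width.* For finite $t\le t_c$, let $f(t')=\sqrt{2\gamma/\nu_t}\,a(t-t')$ and $Z=\int_0^tf\,dB$. Then $Z$ is standard normal and independent of the remaining noise $dB-Zf\,dt'$. With that remainder and the initial point fixed,

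$$
\frac{\partial x_t}{\partial Z}=\sqrt{2\gamma}\int_0^tG(t,t')f(t')\,dt'\ge\sqrt{\nu_t}.
$$

For any initial state, the density $n$ of $x_t$ is thus a mixture of images of a Gaussian of variance $\nu_t$ under maps of slope at least one. Neither stretching nor mixing raises $\int n^p$ for $p\ge1$, and neither lowers the entropy. Hence

$$
\int n^p\,dx\le p^{-1/2}(2\pi\nu_t)^{(1-p)/2},\qquad X_t\ge\nu_t. \tag{S5}
$$

## II. Stiffness-limited Landauer bound

### A. Weak damping

Let $\gamma<2$ and $y<1$. Define the entropy deficit $d_t=\ln(2\pi e)-S_t$, so that $d_0=-\ln y$, and put $\hat J=\max(J,1)$. Then (S1) also holds with $\hat J$, and

$$
d_t\ge d_0-\gamma\int_0^t(\hat J-1)\,dt'. \tag{S6}
$$

Stam's inequality states that a density on the line with entropy $S$ and Fisher information $J$ satisfies $Je^{2S}\ge2\pi e$ [15]. Applying it at fixed $x$ and using Jensen's inequality gives $S(v_t|x_t)\ge\frac12\ln(2\pi e/J_t)$. The chain rule then gives $2d_t\le\ln\hat J_t-\ln X_t$.

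For $t\ge s$, we bound $X_t$ either by (S4) or by (S5) applied to the interval $[t-s,t]$:

$$
2d_t\le\ln\hat J_t+\ln\hat J_{t-s}+\zeta, \tag{S7}
$$

$$
2d_t\le\ln\hat J_t-\ln\nu_s. \tag{S8}
$$

Equation (S7) is the central step. At weak damping, it says that a state of low entropy cannot have thermal velocities at two times a quarter period apart. By (S1), it must then produce entropy.

To integrate this constraint, set $\lambda=1-y$ and

$$
w(t)=\lambda\quad(t\le s),\qquad w(t)=\lambda e^{-\gamma(t-s)}\quad(t\ge s).
$$

For $\theta\ge2s$, consider $I=\gamma\int_s^\theta w\,d_t\,dt$. Inserting (S6) and exchanging the integrals gives

$$
I\ge[\lambda-w(\theta)]\,d_0-\gamma\int_0^\theta w\,(\hat J-1)\,dt.
$$

For an upper bound, use (S8) on $[s,2s]$, where $\gamma\int w\,dt=\lambda\nu_s$, and (S7) on $[2s,\theta]$. Since $w(t)\le w(t-s)$ and $\ln\hat J\ge0$,

$$
I\le\gamma\int_s^\theta w\ln\hat J\,dt+\frac\lambda2(\zeta-\nu_s\ln\nu_s).
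$$

For $0\le w<1$ and $J>0$ we have

$$
w(J-1)\le\frac{(J-1)^2}{J}+w,\qquad w(J-1+\ln J)\le\frac{(J-1)^2}{J}-w\ln(1-w).
$$

The first inequality is $w(J-2)\le J-2+1/J$, which is immediate for $J\ge2$ and for $J<2$. In the second, the left side minus the right side is concave in $J$ and vanishes, together with its derivative, at $J=1/(1-w)$.

We combine the two estimates of $I$, using the first inequality on $[0,s]$ and the second on $[s,\theta]$. With (S1) and

$$
-\gamma\int_s^\infty w\ln(1-w)\,dt=-\int_0^\lambda\ln(1-w)\,dw=\lambda+y\ln y,
$$

we obtain

$$
[\lambda-w(\theta)]\,d_0\le\Sigma_\theta+\lambda\zeta+\lambda+y\ln y+\frac\lambda2(\zeta-\nu_s\ln\nu_s).
$$

Because $\lambda d_0-\lambda-y\ln y=g(y)$, this reads

$$
\Sigma_\theta\ge g(y)-(1-y)\left[\eta+e^{-\gamma(\theta-s)}\ln(1/y)\right]. \tag{S9}
$$

Letting $\theta\to\infty$ proves Eq. (3).

### B. Arbitrary damping

Take a finite $t\le t_c$. Let $n_0$ be the initial position density and $\tilde n$ the final position density under $\tilde P$. As in Ref. [16], discarding the rest of the path gives $\Sigma_t\ge D(n_0\|\tilde n)$.

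The density $\tilde n$ obeys (S5). Jensen's inequality gives $\int n_0\ln(\tilde n^p/n_0)\le\ln\int\tilde n^p$. With $z=X/\nu_t$, these imply

$$
D(n_0\|\tilde n)\ge-\frac12\Big(1-\frac1p\Big)(1+\ln z)+\frac{\ln p}{2p}.
$$

For $z<1$ we choose $p=1/z$, and otherwise $p=1$. The result is

$$
\Sigma_t\ge\tfrac12\,g(X/\nu_t). \tag{S10}
$$

Letting $t\to t_c$ proves Eq. (4).

### C. Separated wells

Write the initial position of the memory as $x_0=\sigma L+q_0$, where $\sigma=\pm1$ is the bit and $q_0$ has variance $r^2$. Conditioned on $\sigma$, the particle obeys the same dynamics and starts from a state with $y=r$ and $X=r^2$.

Let $\bar\Sigma_t$ be the average entropy production of the two conditioned processes. Heat is linear in the state, and conditioning lowers the entropy by the mutual information with $\sigma$. That information is at most $\ln2$ initially and equals $\ln2-S(\sigma|x_t,v_t)$ at time $t$. Therefore

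$$
\Sigma_t\ge\bar\Sigma_t-S(\sigma|x_t,v_t).
$$

To control the last term we use a forward–backward decomposition in the spirit of Ref. [17]. The noise of a path and that of its time reverse are

$$
\sqrt{2\gamma}\,B_t=v_t-v_0+\int_0^tV'\,dt'+\gamma(x_t-x_0),
$$

$$
\sqrt{2\gamma}\,\tilde B_t=v_t-v_0+\int_0^tV'\,dt'-\gamma(x_t-x_0).
$$

Thus $x_t-x_0=(B_t-\tilde B_t)/\sqrt{2\gamma}$.

Under $\tilde P$, the variable $\tilde B_t$ is a centered Gaussian of variance $t$. The entropy inequality $\langle F\rangle_P\le D(P\|\tilde P)+\ln\langle e^F\rangle_{\tilde P}$, with $F=\tilde B_t^2/4t$, gives $\langle\tilde B_t^2\rangle\le t(4\Sigma_t+2\ln2)$. Consequently

$$
\langle(x_t-x_0)^2\rangle\le(t/\gamma)(3+4\Sigma_t).
$$

By Chebyshev's inequality, the sign of $x_t$ differs from $\sigma$ with probability at most

$$
2\left[r^2+(t/\gamma)(3+4\Sigma_t)\right]/L^2.
$$

Fano's inequality now shows that

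$$
\Sigma\ge\bar\Sigma_t-o(1)\quad\text{as }L\to\infty,\ \text{provided }\Sigma\text{ and }t/\gamma\text{ stay bounded.} \tag{S11}
$$

## III. Potential model

Choose a smooth even function $\psi$ with $\psi(0)=0$. Its second derivative is to be nonincreasing in $|x|$, lie in $[0,2]$, vanish for $|x|\ge2/3$, and satisfy $\int_0^\infty\psi''=1$. For a barrier strength $0\le u\le1$, define

$$
V_u(x)=\tfrac12x^2-uL^2\psi(x/L),\qquad H_u=\tfrac12v^2+V_u.
$$

Then $|V_u''|\le1$ and $0\le\psi(x)\le|x|$.

On $x\ge0$, the function $V_u'$ is convex and starts at zero. The only critical values of $V_u$ are therefore $V_u(0)=0$ and its minimum. An energy level above the minimum is one regular closed curve if $E>0$, and two mirror-image curves if $E<0$.

The double well $V_1$ has its minima at $\pm L$ and is exactly harmonic for $|x|\ge2L/3$. By scaling, there is a constant $c>0$, independent of $L$, with

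$$
c\,(|x|-L)^2\le V_1-\min V_1\le\tfrac12(|x|-L)^2. \tag{S12}
$$

Let $A_u(E)$ be the area of $\{H_u\le E\}$. It is jointly continuous, and $A_0(E)=2\pi E$. The separatrix area $A_u(0)$ vanishes at $u=0$ and increases strictly with $u$ wherever it is positive.

## IV. Protocols

### A. Inertial reset

We may assume $r\le1/2$. Otherwise we run the first three stages with the smaller stiffness $(1+\epsilon)\kappa/4$ in place of $K$. We first analyze stages 1 and 2 at $\gamma=0$.

*Stage 1.* Hold $V_1$ for a time $\pi/2$, and then $rV_1$ for a time $\pi/(2\sqrt r)$. For fixed $(q_0,v_0)$ and large $L$, the motion stays in the harmonic region, where

$$
(q_0,v_0)\mapsto(v_0,-q_0)\mapsto(-q_0/\sqrt r,\,-\sqrt r\,v_0).
$$

The energy level through the final point encloses two equal discs, so $A_1(H_1)=2\pi(q_0^2/r+rv_0^2)$.

For arbitrary initial points, (S12) and energy conservation during each hold bound $A_1(H_1)$ by a multiple of $q_0^2+v_0^2$, uniformly in $L$. Dominated convergence gives

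$$
\langle A_1(H_1)\rangle/2\pi\to2r\qquad(L\to\infty). \tag{S13}
$$

*Stage 2.* At fixed $L$, lower $u$ linearly from 1 to 0 in a time $\tau_m$. The adiabatic theorem states that the area enclosed by the frozen orbit changes by $O(1/\tau_m)$, uniformly over compact families of regular closed orbits [18]. Separatrix crossing has been analyzed in detail [19]. We need only the following one-sided statement, which we prove directly.

Let $R_u(\alpha)$ be the sublevel set of $H_u$ with area $\alpha>0$. We claim that, for each $\alpha'>\alpha$, the flow maps $R_1(\alpha)$ into $R_0(\alpha')$ once $\tau_m$ is large.

Consider a closed interval of $u$ on which $A_u(0)\ne\alpha$. The boundary of $R_u(\alpha)$ is then one regular orbit of area $\alpha$ or, by symmetry, two of area $\alpha/2$. The adiabatic theorem keeps its image inside any slightly larger sublevel set. The same holds for the interior, because the flow is a homeomorphism of the plane and the components of that set are topological discs. This proves the claim when $\alpha>A_1(0)$.

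Otherwise there is exactly one $u_*$ with $A_{u_*}(0)=\alpha$. Fix $\alpha''\in(\alpha,\alpha')$. The preceding argument applies before the window $|u-u_*|\le\delta$. Along every trajectory,

$$
|dH_u/du|\le L|x|\le L\left(L+\sqrt{2H_u+L^2}\right). \tag{S14}
$$

The energy thus changes by $O(\delta)$ inside the window, whatever the value of $\tau_m$. For small $\delta$ and large $\tau_m$, the image leaves the window inside $R_{u_*-\delta}(\alpha'')$. From then on $A_u(0)<\alpha''$, and the adiabatic theorem applies again. The claim follows.

For every starting point, the final energy therefore has upper limit at most $A_1(H_1)/2\pi$ as $\tau_m\to\infty$. Equation (S14) bounds that energy by a quadratic function of the starting point, uniformly in $\tau_m$. Fatou's lemma then gives the same inequality for the mean.

Given $\delta>0$, Eq. (S13) shows that for all large $L$ we can choose $\tau_m$ so that the mean energy after stage 2 is below $2r+\delta$.

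We now switch on the damping. The duration is fixed and the force is globally Lipschitz, so Gronwall's inequality gives mean-square convergence of the trajectories as $\gamma\to0$. For small $\gamma>0$ the mean energy is still below $2r+\delta$. The heat $\gamma\int(\langle v^2\rangle-1)\,dt$ of the first two stages is below $\delta$.

*Stage 3.* Hold $V_0=x^2/2$. The mean energy relaxes to 1, so the heat is at most $2r-1+\delta$ after a sufficiently long wait.

*Stage 4.* Change the trap to $\kappa(x+L)^2/2$ in $N$ equal parameter steps, waiting after each. For smooth potentials that are quadratic outside a bounded interval, averages of quadratically bounded observables converge to their Gibbs values [20]. With long finite waits, the entropy production is therefore arbitrarily close to the sum of relative entropies between successive Gibbs states, which is $O(1/N)$. The heat of this stage tends to $\frac12\ln\kappa$.

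The total heat is at most $2r-1+\frac12\ln\kappa+3\delta$. Since $Q_L\to\ln(2r)+\frac12\ln\kappa$ and $\delta$ is arbitrary,

$$
\limsup_{L\to\infty}\ \inf_\gamma\Sigma_{\min}\le g(2r). \tag{S15}
$$

### B. Reset at fixed damping

We may assume $r\le1$, lowering the stiffness otherwise. Hold $V_1$ until the particle has equilibrated. As $L\to\infty$, Eq. (S12) and dominated convergence show that the heat of this step tends to $(r^2-1)/2$, and its entropy change to $-\ln r$. Then lower $u$ to zero in small equilibrated steps and finish with stage 4. These steps produce arbitrarily little entropy. For every fixed $\gamma$, therefore,

$$
\limsup_{L\to\infty}\Sigma_{\min}\le\tfrac12\,g(r^2). \tag{S16}
$$

Both protocols satisfy $|V''|\le1$ throughout.

## V. Evaluation of the least heat and work

Put $\gamma_1=0.092$. For $\gamma\le\gamma_1$ we have $\nu_s\le\zeta<0.15$, and hence $\eta<0.37$. For $\gamma\ge\gamma_1$ we have $\bar\nu\ge1/4$, because $\pi\gamma_1>\ln(4/3)$.

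### A. Optimum over all damping rates

We prove the converse of (S15). It is trivial for $r\ge1/2$, so let $r<1/2$. Take any sequence of protocols and damping rates with $L\to\infty$ and bounded $\Sigma$. Every subsequence has a further subsequence of one of the following three types.

*Case 1: $\gamma\to0$.* Mixing two states adds at most $\ln2$ to the entropy, so the full initial state has $y\le2r$. Equation (3) gives $\liminf\Sigma\ge g(2r)$.

*Case 2: $\gamma\le\gamma_1$, with a positive limit.* Apply (S9) to the conditioned processes at a fixed time $\theta$, use (S11), and then let $\theta\to\infty$. This gives

$$
\liminf\Sigma\ge g(r)-0.37\,(1-r).
$$

The right side is at least $g(2r)$, since for $r\le1/2$

$$
g(r)-g(2r)=\ln2-r\ge(2\ln2-1)(1-r),
$$

and $2\ln2-1>0.38$.

*Case 3: $\gamma\ge\gamma_1$.* Choose $t=\min(t_c,\gamma+2/\gamma)$. Then $t/\gamma$ is bounded, and $\nu_t\ge1/4$ by (S2) and the bound on $\bar\nu$. Equations (S10) and (S11) give

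$$
\liminf\Sigma\ge\tfrac12\,g(4r^2)=g(2r)+\tfrac12(1-2r)^2.
$$

In every case $\liminf\Sigma\ge g(2r)$. Together with (S15), this proves Eq. (5).

### B. Overdamped optimum

Fix $\gamma\ge2$ and a time $t$. Equations (S10) and (S11) give $\liminf_{L\to\infty}\Sigma_{\min}\ge\frac12g(r^2/\nu_t)$. As $t\to\infty$ we have $\nu_t\to1$. Together with (S16), this proves Eq. (6).

### C. Limit on the cooling

For independent thermal velocities, $X=y^2$ and

$$
\langle Q\rangle=\Sigma+\ln y+\tfrac12\ln\kappa.
$$

If $y\ge1$, Eq. (8) follows from $\Sigma\ge0$. Let $y<1$. For $\gamma\le\gamma_1$, Eq. (3) gives

$$
\Sigma+\ln y\ge-(1-y)(1+\eta)\ge-1.37.
$$

For $\gamma\ge\gamma_1$, Eq. (4) and $g(z)\ge-1-\ln z$ give

$$
\Sigma+\ln y\ge-\tfrac12+\tfrac12\ln\bar\nu\ge-\tfrac12-\ln2>-1.37.
$$

This proves Eq. (8).
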